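# Exact high-wavenumber spectrum and joint downscale flux in the strongly stratified, unit aspect-ratio rotating Boussinesq system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurien (2010) argued from a flux ansatz and hyperviscous simulations that strongly stratified flow sends energy and potential enstrophy downscale together, with a horizontal kinetic energy spectrum $k_h^{-5}k_z^0$. We determine the statistically steady vortical flow of the same equations, without closure or flux hypothesis, in the limit of infinite stratification followed by vanishing hyperviscosity. The rotation rate is arbitrary, and the forcing must include horizontally uniform modes, however weakly. We prove that all the vortical energy and all the potential enstrophy injected pass downscale at constant flux. We also obtain the limiting distribution of the energy of each inertial-range mode. At forced $k_h$ the spectrum is $k_z^0$ times an explicit logarithm, with an explicit prefactor. At unforced $k_h$ it is of smaller order, so no $k_h^{-5}$ range survives at leading order. The main step shows that the mean shear destroys any vortex condensate and prevents its return. In the opposite limit of strong rotation, the potential energy vanishes at all $k_z$ above the forcing.

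## 1. Introduction

A rotating, stably stratified fluid conserves potential enstrophy as well as energy, and one would like to know how the two invariants shape the spectrum at small scales. We study this question for the Boussinesq equations in a periodic cube of side $2\pi$:

$$
\mathrm d\boldsymbol u+(\boldsymbol u\cdot\nabla\boldsymbol u+f\hat{\boldsymbol z}\times\boldsymbol u+\nabla p+N\theta\hat{\boldsymbol z}+\nu\Lambda^{2r}\boldsymbol u)\,\mathrm dt=\mathrm d\mathcal W^u,\qquad \nabla\cdot\boldsymbol u=0,\tag{1.1}
$$

$$
\mathrm d\theta+(\boldsymbol u\cdot\nabla\theta-Nw+\nu\Lambda^{2r}\theta)\,\mathrm dt=\mathrm d\mathcal W^\theta .\tag{1.2}
$$

Here $w$ is the vertical velocity, $\theta$ the density fluctuation in velocity units, $f$ the Coriolis parameter, $N$ the buoyancy frequency and $\Lambda=(-\nabla^2)^{1/2}$. All fields have zero mean. The order $r\ge8$ is an integer; the exponents of Kurien (2010) were measured with $r=8$. For such $r$ solutions are global and smooth, and statistically steady states exist. We do not need them to be unique.

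The forcing is white in time and confined to $0<k\le k_f$. At each $\boldsymbol k$ it drives the two solenoidal velocity components and $\theta$ by complex Brownian motions, independent apart from the reality condition. Each of the three receives energy at the mean rate $\varepsilon(\boldsymbol k)$. Our one further assumption is

**(H)** The set $\mathcal M=\{m>0:\varepsilon(0,0,m)>0\}$ contains two distinct coprime integers.

The isotropic forcing of Kurien (2010), at wavenumbers $4\pm1$, satisfies (H).

Up to a constant, the potential vorticity is $q=f\partial_z\theta-N\omega_3+\boldsymbol\omega\cdot\nabla\theta$. Extending Charney (1971) and Kurien, Wingate & Taylor (2008), Kurien (2010) postulated simultaneous downscale fluxes $\varepsilon_d$ of energy and $\varepsilon_Q$ of potential enstrophy $q^2/2$. Dimensional analysis then gave, for the horizontal kinetic and the potential energy,

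$$
E_h\propto\frac{\varepsilon_Q}{\varepsilon_d}\,k_h^{-5}\quad(\Gamma\ll1),\qquad P\propto\frac{\varepsilon_Q}{\varepsilon_d}\,k_z^{-5}\quad(\Gamma\gg1),\qquad \Gamma=\frac{fk_z}{Nk_h}.\tag{1.3}
$$

The support for this picture is numerical. Waite & Bartello (2004) found steep horizontal and flat vertical spectra, and Aluie & Kurien (2011) measured the two fluxes. That decoupled layers should generate small vertical scales was suggested by Lilly (1983).

On the theoretical side, the reduced equations for $N\to\infty$ are known on finite time intervals (Embid & Majda 1998; Scrobogna 2016). Exact flux laws are available, but they assume the relevant dissipation anomaly (Kurien, Smith & Wingate 2006; for other fluid equations, Bedrossian et al. 2020 and Dudley 2023). Unconditional spectra have been proved for passive scalars (Bedrossian, Blumenthal & Punshon-Smith 2022; Blumenthal & Cooperman 2026). We know of no earlier proof of either the joint flux or a spectrum for (1.1)–(1.2).

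We prove both in the regime $\Gamma\ll1$. The result is stated in §2 and proved in §3, and its limitations are set out in §4.

## 2. Spectral relations between potential enstrophy and energy

Let $\bar{\boldsymbol u}(z,t)$ be the horizontal average of the velocity, the vertically sheared horizontal flow of Smith & Waleffe (2002). Let $\boldsymbol v$ be the vortical flow, meaning the horizontally non-divergent part of $\boldsymbol u_h$ with $k_h\neq0$. It is the part of $\boldsymbol u_h$ to which (1.3) refers, since that law is derived with $w\simeq0$.

Write $E(\boldsymbol k)=\frac12\mathbb E|\tilde{\boldsymbol v}(\boldsymbol k)|^2$, where a tilde denotes a Fourier coefficient. As $N\to\infty$ we have $q/N\to-\omega_3$, so the potential enstrophy spectrum is $N^2k_h^2E(\boldsymbol k)$ to leading order. The input rates are

$$
\varepsilon_h(\boldsymbol k_h)=\sum_{k_z}\varepsilon(\boldsymbol k),\qquad \varepsilon=\sum_{\boldsymbol k_h\ne0}\varepsilon_h>0,\qquad \eta=\sum_{\boldsymbol k_h}k_h^2\varepsilon_h,\qquad \varepsilon_Q=N^2\eta .
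$$

In a steady state the fluxes of the two invariants out of the ball $k\le K$ are

$$
\begin{pmatrix}\Pi(K)\\ \Pi_Q(K)\end{pmatrix}=\sum_{k\le K,\;k_h\ne0}\begin{pmatrix}1\\N^2k_h^2\end{pmatrix}\big[\varepsilon(\boldsymbol k)-2\nu k^{2r}E(\boldsymbol k)\big].\tag{2.1}
$$

### 2.1. A scaling theorem

A *limit state* is any limit in law of the steady processes $(\bar{\boldsymbol u},\boldsymbol v)$ along a sequence $N\to\infty$, with $f$ and $\nu$ fixed. Define

$$
\sigma^2=\frac1\nu\sum_{m\ne0}m^{2-2r}\varepsilon(0,0,m),\qquad k_*=\Big(\frac\sigma\nu\Big)^{\frac1{2r+2}},\qquad k_d=\Big(\frac\sigma\nu\Big)^{\frac1{2r+1}} .
$$

We shall see that $\sigma\propto\nu^{-1/2}$ is the root-mean-square value of $\partial_z\bar u_x$, and that the law of the profile $b=\bar u_x/\sigma$ is independent of $\nu$ and $f$. The spectrum that replaces (1.3) is

$$
\boxed{\;\mathcal E(\boldsymbol k)=\frac{\varepsilon_h(\boldsymbol k_h)}{\sqrt{2\pi}\,\sigma k_h}\,\mathcal L(k_z),\qquad \mathcal L(k_z)=\ln\frac{\sigma/|k_z|}{\nu\max(|k_z|,k_*)^{2r}}\; }\tag{2.2}
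$$

**Theorem 1.** *Fix $r\ge8$, any $f$, and any forcing satisfying (H). Choose any limit state for each $\nu$, and let $\nu\to0$.*

*(a) Joint flux. If $k_f\le K=o(k_d)$, then*

$$\Pi(K)/\varepsilon\to1,\qquad \Pi_Q(K)/\varepsilon_Q\to1 .$$

*More precisely, let $\xi(\nu)\to0$ arbitrarily slowly. All but a vanishing fraction of each invariant is dissipated in the modes with $\varepsilon_h(\boldsymbol k_h)>0$ and $\xi k_d\le|k_z|\le k_d/\xi$.*

*(b) Vertical spectrum. Let $\boldsymbol k_h\neq0$ be forced, and let $k_z=k_z(\nu)$ satisfy $k_f<|k_z|=o(k_d)$. Then*

$$
\frac{\frac12|\tilde{\boldsymbol v}(\boldsymbol k)|^2}{\mathcal E(\boldsymbol k)}\to XY\ \text{ in distribution},\qquad Y=\frac1{\sqrt{2\pi}}\sum_{z:\,b'(z)=0}\frac1{|b''(z)|}.
$$

*Here $X$ is exponentially distributed and independent of $Y$, and $\mathbb EX=\mathbb EY=1$.*

*(c) Horizontal suppression. If $\boldsymbol k_h\ne0$ is not forced, then $\sigma\sum_{k_z}|\tilde{\boldsymbol v}(\boldsymbol k)|^2\to0$ in probability.*

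In the range covered by (b) we have $\mathcal L\to\infty$, so the logarithmic slope of (2.2) in $k_z$ tends to zero. Part (c) says that a whole column of unforced modes holds asymptotically less energy than one mode of the plateau.

Some forcing condition like (H) is necessary. If the forcing is independent of $z$, there is a two-dimensional steady state. Its enstrophy balance gives $\Pi(K)\le\eta/K^2$, and energy of order $1/\nu$ condenses at large scales (cf. Kuksin 2004). Under (H) the mean flow also has energy of order $1/\nu$, and it may be much weaker than such a condensate. Excluding the condensate is therefore the main difficulty.

## 3. Analysis and results

We write $\|\cdot\|$ for the root-mean-square norm in space. Constants $C,c$ may depend on $r$, $f$ and the forcing, and on other fixed parameters where stated. Outside the proof of Lemma 1 they never depend on $\nu$.

### 3.1. Strong stratification, moderate rotation

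#### 3.1.1. The reduced equations

The following is the steady, stochastic form of the limit of Embid & Majda (1998). The cancellation in its proof goes back to Lelong & Riley (1991). For stochastic averaging under rotation see Flandoli & Mahalov (2012).

**Lemma 1.** *Limit states exist. Along the defining sequence each $E(\boldsymbol k)$ converges to its value in the limit state, and hence so do $\Pi$ and $\Pi_Q/\varepsilon_Q$. Every limit state is a stationary solution of*

$$
\mathrm d\bar{\boldsymbol u}+(f\hat{\boldsymbol z}\times\bar{\boldsymbol u}+\nu\Lambda^{2r}\bar{\boldsymbol u})\,\mathrm dt=\mathrm d\bar W,\tag{3.1}
$$

$$
\mathrm d\boldsymbol v+\big(\bar{\boldsymbol u}\cdot\nabla\boldsymbol v+\mathsf P(\boldsymbol v\cdot\nabla\boldsymbol v)+\nu\Lambda^{2r}\boldsymbol v\big)\,\mathrm dt=\mathrm dW.\tag{3.2}
$$

*Here $\mathsf P$ removes horizontal gradients, and $\bar W,W$ are the corresponding, mutually independent, parts of the forcing.*

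*Proof.* Let $\Phi=(\boldsymbol u,\theta)$. The energy identity bounds $\mathbb E\|\Lambda^r\Phi\|^2$ and all moments of $\|\Phi\|$ independently of $N$ and $f$. The nonlinear term at $\boldsymbol k$ is at most $Ck\|\Phi\|^2$. The equations for $\bar{\boldsymbol u}$ and $\boldsymbol v$ do not contain $N$. Their Fourier coefficients therefore form tight families of continuous processes, with uniformly integrable squares.

At $k_h\ne0$, expand the rest of $\tilde\Phi$ in the two eigenvectors of the buoyancy operator, which have frequencies $\pm Nk_h/k$. Let $Z$ be a mode amplitude, or a product of two, with total frequency $N\varsigma\ne0$. Itô's formula shows that $N\varsigma\int_0^tZ\,\mathrm ds$ is bounded in mean square, so this term drops out as $N\to\infty$. The bound on $\Lambda^r\Phi$ makes the tails of the convolution sums uniformly small.

The only wave terms left come from pairs $\boldsymbol k',\boldsymbol k''$ with $k_h'/k'=k_h''/k''$. A wave has velocity $\tilde w(\hat{\boldsymbol z}-k_z\boldsymbol k_h/k_h^2)$ and purely horizontal vorticity $i\tilde w(k/k_h)^2\boldsymbol k_h\times\hat{\boldsymbol z}$. The pair thus contributes

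$$
i\tilde w'\tilde w''\big[(k'/k_h')^2\boldsymbol k_h'+(k''/k_h'')^2\boldsymbol k_h''\big]\propto\boldsymbol k_h'+\boldsymbol k_h''
$$

to the horizontal part of $\boldsymbol u\times\boldsymbol\omega$. This is a horizontal gradient, and it drives neither $\boldsymbol v$ nor $\bar{\boldsymbol u}$. The same holds for $f\hat{\boldsymbol z}\times\boldsymbol v$. Finally, $(\bar{\boldsymbol u}+\boldsymbol v)\cdot\nabla\boldsymbol v$ has zero horizontal mean. ∎

From now on we work with a limit state, which is smooth in space by parabolic regularity. Since (3.1) is autonomous, $W$ remains a Wiener process when the entire path of $\bar{\boldsymbol u}$ is added to the filtration, and we add it. Advection in (3.2) conserves $\|\boldsymbol v\|^2$ and $\|\omega_3\|^2$. Hence

$$
\nu\mathbb E\|\Lambda^r\boldsymbol v\|^2=\varepsilon,\qquad \nu\mathbb E\|\Lambda^r\omega_3\|^2=\eta,\qquad \mathbb E\big[\|\boldsymbol v(t)\|^2\,\big|\,\bar{\boldsymbol u}\big]\le\varepsilon/\nu .\tag{3.3}
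$$

#### 3.1.2. The mean flow

By (3.1), $\bar{\boldsymbol u}$ is a Gaussian trigonometric polynomial with wavenumbers in $\mathcal M$, and $\mathbb E(\partial_z\bar u_x)^2=\sigma^2$. Once the inertial rotation is undone, $\sigma^{-1}\bar{\boldsymbol u}(s/\nu)$ is a non-degenerate Ornstein–Uhlenbeck process in dimension $n_0=4|\mathcal M|$. Its law is independent of $\nu$ and $f$. We measure the shear by the rotation-invariant quantity

$$
A(t)=\min_{z,\;|\boldsymbol e|=1}\ \max_{1\le j\le4}|\boldsymbol e\cdot\partial_z^j\bar{\boldsymbol u}(z,t)|,
$$

where $\boldsymbol e$ is horizontal.

Almost surely, $A$ never vanishes. For given $(z,\boldsymbol e)$ the four linear conditions are independent, by a Vandermonde determinant and $|\mathcal M|\ge2$. So $\{A=0\}$ is a smooth image of an $(n_0-2)$-dimensional manifold and has zero Newtonian capacity. Such a set is not hit by Brownian motion (Kakutani's theorem), nor therefore by our process (Girsanov's theorem).

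The sublevel-set lemma states that if $|g^{(j)}|\ge a$ on an interval, then $|g|\le\epsilon$ on a subset of length at most $C(\epsilon/a)^{1/j}$. The degree of $\bar{\boldsymbol u}$ is bounded, so the circle splits into boundedly many intervals to which this applies. For all $\boldsymbol k_h\ne0$ and real $\Omega$ we obtain

$$
\big|\{z:|\boldsymbol k_h\cdot\bar{\boldsymbol u}-\Omega|\le\epsilon\}\big|\le C\big(\epsilon/(k_hA)\big)^{1/4}.\tag{3.4}
$$

#### 3.1.3. Absence of a condensate

Fix $\beta=1/100$.

**Proposition 2.** *As $\nu\to0$, $\ \mathbb P\big(\sup_{-1\le t\le0}\|\boldsymbol v(t)\|\le2\nu^{-\beta}\big)\to1$.*

Let $\mathcal U(t,s)=\exp(-\int_s^t\bar{\boldsymbol u}\cdot\nabla)$ be the unitary operator of advection by the mean flow. For $R=(1+\|\boldsymbol v\|^2)^{1/2}$, Itô's formula gives

$$
\mathrm dR\le R^{-1}\big(\varepsilon-\nu\|\Lambda^r\boldsymbol v\|^2\big)\,\mathrm dt+\mathrm d\zeta,\tag{3.5}
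$$

where $\zeta$ is a martingale with $\mathrm d[\zeta]\le2\varepsilon\,\mathrm dt$.

Given $T$ and $\delta$, let $G$ be the event that the following hold on $J=[-T/\nu,0]$:

- $A\ge\delta\sigma$ and $\|\bar{\boldsymbol u}\|\le\sigma/\delta$;
- the martingales $\bar W$, $\zeta$ and $\int\mathcal U(0,s)\,\mathrm dW(s)$ change by at most 1 in any time $\nu^{1/8}$.

By §3.1.2, the probability of the first condition is independent of $\nu$ and tends to 1 as $\delta\to0$. The probability of the second tends to 1 as $\nu\to0$, by the Burkholder–Davis–Gundy inequality with a high moment and a union bound. On $G$, (3.1) gives

$$
\|\bar{\boldsymbol u}(t)-\bar{\boldsymbol u}(s)\|_\infty\le C_\delta(1+\sigma|t-s|)\qquad\text{for }|t-s|\le\nu^{1/8}.\tag{3.6}
$$

The next lemma says that a vortical flow weaker than the shear must dissipate quickly. Its argument by contradiction adapts that of Constantin et al. (2008) for passive scalars.

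**Lemma 3.** *There are constants $C_1,c_1$, independent of $\delta$ and $T$, such that the following holds on $G$ for small $\nu$. Let $a\ge\delta\sigma$ and $\nu^{-\beta}\le M\le c_1a$, and put*

$$
L=\min\big\{\nu^{-(1-\beta)/(2r)},\,(c_1a/M)^{2/13}\big\},\qquad\tau=C_1L^4/a,\qquad D=\nu L^{2r}M^2 .
$$

*If $A\ge a$ and $M/3\le\|\boldsymbol v\|\le2M$ on an interval $I\subset J$ of length $\tau$, then $\nu\int_I\|\Lambda^r\boldsymbol v\|^2\mathrm dt\ge D\tau$.*

*Proof.* Because $r\ge8$, we have $\tau\le C_\delta\nu^{1/4}$ and $\sigma\tau^2\le C_\delta\nu^{\beta/2}$. Also $\nu L^{2r}\le1$. Shift time so that $I=[0,\tau]$, and suppose that

$$
\int_0^\tau\|\Lambda^r\boldsymbol v\|^2\mathrm dt<\tau L^{2r}M^2.\tag{3.7}
$$

*Step 1: the flow follows the shear.* Agmon's inequality gives $\|\boldsymbol v\cdot\nabla\boldsymbol v\|\le C\|\boldsymbol v\|^{2-5/(2r)}\|\Lambda^r\boldsymbol v\|^{5/(2r)}$. By Hölder's inequality and (3.7),

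$$
\tau\int_0^\tau\|\boldsymbol v\cdot\nabla\boldsymbol v\|^2\mathrm dt\le C\tau^2L^5M^4\le C(C_1c_1)^2M^2 .
$$

Choose $t_1\le\tau/2$ with $\|\Lambda^r\boldsymbol v(t_1)\|^2\le2L^{2r}M^2$. Let $\boldsymbol v^>$ be the part of $\boldsymbol v$ with $k>k_f$, whose equation contains no noise. Multiply that equation by $\nu\Lambda^{2r}\boldsymbol v^>$. The commutator $[\Lambda^{2r},\bar{\boldsymbol u}\cdot\nabla]$ has order $2r$, so the shear term is at most $C_\delta\nu\sigma\|\Lambda^r\boldsymbol v\|^2$. Integrating from $t_1$, and bounding the forced modes directly, we find

$$
\tau\int_{t_1}^\tau\|\nu\Lambda^{2r}\boldsymbol v\|^2\mathrm dt\le C_\delta(\tau+\sigma\tau^2)\,\nu L^{2r}M^2+\tau\int_0^\tau\|\boldsymbol v\cdot\nabla\boldsymbol v\|^2\mathrm dt .
$$

Now apply Duhamel's formula with the propagator $\mathcal U$. The noise contributes at most $1=o(M)$. For $t_1\le t\le\tau$ we obtain

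$$
\|\boldsymbol v(t)-\mathcal U(t,t_1)\boldsymbol v(t_1)\|\le\big(CC_1c_1+o(1)\big)M.\tag{3.8}
$$

*Step 2: the shear empties the low $k_z$.* Fix $\boldsymbol k_h$ and divide $[\tau/2,\tau]$ into $\lceil k_h\rceil$ pieces of equal length $\tau'$. On each piece, freeze $U=\boldsymbol k_h\cdot\bar{\boldsymbol u}$ at its initial value. By (3.6) the resulting phase error is at most $C_\delta(\tau+\sigma\tau^2)=o(1)$, uniformly in $\boldsymbol k_h$.

For any $g(z)$ and any integer $n$, integration in $t$ followed by Schur's test and (3.4) gives

$$
\int_{\mathbb R}\frac{e^{-|t|/\tau'}}{2\tau'}\Big|\int e^{-itU-inz}g\,\frac{\mathrm dz}{2\pi}\Big|^2\mathrm dt\le\|g\|^2\sup_\Omega\int\frac{\mathrm dz/2\pi}{1+\tau'^2(U-\Omega)^2}\le\frac{C\|g\|^2}{(a\tau)^{1/4}} .
$$

Sum over $|n|\le2L$, over the pieces and over $\boldsymbol k_h$. The part of $\mathcal U(t,t_1)\boldsymbol v(t_1)$ with $|k_z|\le2L$ then has root-mean-square norm at most $(CC_1^{-1/8}+o(1))M$ on $[\tau/2,\tau]$.

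*Step 3: contradiction.* By (3.7), the part of $\boldsymbol v$ with $|k_z|>2L$ has root-mean-square norm at most $2^{1/2-r}M$ on the same interval. Together with (3.8) and Step 2, this gives

$$\tfrac13\le2^{1/2-r}+CC_1^{-1/8}+CC_1c_1+o(1).$$

This is false if $C_1$ is chosen large and then $c_1$ small. ∎

*Proof of Proposition 2.* Since $r\ge8$,

$$
D\ge\min\big\{\nu^\beta M^2,\ \nu(c_1a)^2(c_1a/M)^{6/13}\big\}.\tag{3.9}
$$

*Halving.* Start at a stopping time at which $R=M$, with $M$ as in Lemma 3 and $D\ge8\varepsilon$. Measure $t$ and $\zeta$ from that time. By the exponential martingale inequality, $\zeta(t)\le M/4+Dt/(8M)$ for all $t$, except with probability $e^{-D/(32\varepsilon)}$.

Outside this exception, work on $G$ and apply Lemma 3 on consecutive intervals. As long as $A\ge a$ and $M/2\le R\le2M$, (3.5) gives

$$
R(t)\le M+\frac{2\varepsilon t}M-\frac{D(t-\tau)}{2M}+\zeta(t)\le\frac{3M}2-\frac{Dt}{8M}.
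$$

Thus $R$ reaches $M/2$ before $2M$, and does so within a time $8M^2/D$.

*Destruction.* Choose, in this order, $B_1$ large, $B_2\gg B_1$, $T$ large and $\delta$ small. The Ornstein–Uhlenbeck process is ergodic and has full support. With probability close to 1 there is therefore an integer $j\in[2,T]$ such that $A\ge B_2\sigma$ throughout $[t_0,t_0+1/\nu]$, where $t_0=-j/\nu$. Take the earliest such $t_0$. It depends only on $\bar{\boldsymbol u}$, so (3.3) gives $R(t_0)\le B_1\sigma$ except with probability $C/B_1^2$.

Starting from $t_0$, halve repeatedly with $a=B_2\sigma$ until $R<\nu^{-\beta}$. Since $\nu\sigma^2$ is constant, (3.9) shows that over these dyadic levels

$$\sum 1/D\le C(\nu^\beta+B_2^{-2}).$$

Hence every $D$ exceeds $8\varepsilon$, and the total probability of failure is at most $32\varepsilon\sum1/D$, which is small. The total time is at most $8B_1^2\sigma^2\sum1/D<1/\nu$, so the descent ends while the shear is still large.

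*No return.* Each later time that $R$ reaches $M=\nu^{-\beta}$, apply the halving step with $a=\delta\sigma$. By (3.9), $D\ge\nu^{-\beta}$. On $G$, a climb from $M/2$ back to $M$ takes longer than $\nu^{1/8}$, so there are at most $T\nu^{-9/8}+1$ attempts. Each fails with probability at most $\exp(-\nu^{-\beta}/(32\varepsilon))$. Therefore $R\le2\nu^{-\beta}$ from the end of the descent until time 0, with probability as close to 1 as we wish. ∎

#### 3.1.4. Response to a frozen shear

Fix $\boldsymbol k_h\ne0$, so that $\Lambda^2=k_h^2-\partial_z^2$. Let $\mathcal K$ be a compact set of real trigonometric polynomials of degree at most $k_f$, each with non-degenerate critical points and distinct critical values. Constants may now depend on $\boldsymbol k_h$ and $\mathcal K$. A subscript $n$ denotes the $n$th Fourier coefficient in $z$, and $\mathcal L_+=\max(\mathcal L(n),0)$.

**Lemma 4.** *Let $U/\sigma\in\mathcal K$ and $H=iU+\nu\Lambda^{2r}$. Then*

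$$
\|e^{-tH}\|\le C\exp(-c\nu^{-1/3}t).\tag{3.10}
$$

*For $|m|\le k_f<|n|$,*

$$
\int_0^\infty\big|(e^{-tH}e^{imz})_n\big|^2\mathrm dt=\frac{\mathcal L_++O(1+\mathcal L_+^{1/2})}{2\pi}\sum_{U'(z)=0}\frac1{|U''(z)|}.\tag{3.11}
$$

*For $|m|,|n|\le k_f$ the integral is $O(\sigma^{-1}\ln k_*)$.*

*Proof.* Put $\hat\nu=\nu/\sigma=k_*^{-2r-2}$. For real $\Omega$ let $V=U/\sigma-\Omega$, and consider

$$
iV\phi+\hat\nu\Lambda^{2r}\phi=F.\tag{3.12}
$$

For large $|\Omega|$ we have $\|\phi\|\le2\|F\|/|\Omega|$, so only bounded $\Omega$ needs attention. Let $\gamma_0$ be the square root of the distance from $\Omega$ to the critical values of $U/\sigma$, capped at 1. Set

$$
\gamma=\max(\gamma_0,k_*^{-1}),\qquad\ell=(\hat\nu/\gamma)^{1/(2r+1)}\le\gamma,\qquad\mu=\gamma\ell=\hat\nu\ell^{-2r}\ge k_*^{-2}.
$$

The length $\ell$ is the thickness of the widest critical layer.

*Step 1: a weighted estimate.* This step uses the multiplier method familiar from enhanced dissipation (e.g. Coti Zelati & Gallay 2021). Choose a smooth $\chi$ with $|\chi|\le1$, $\chi V\ge0$ and $|\chi^{(j)}|\le C\ell^{-j}$, equal to $\operatorname{sgn}V$ at distance $\ell$ or more from the zeros of $V$. Pairing (3.12) with $\phi$ and with $\chi\phi$ gives

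$$
\hat\nu\|\Lambda^r\phi\|^2\le\|F\|\|\phi\|,\qquad\int\chi V|\phi|^2\le C\|F\|\|\phi\|+C\big(\mu\|F\|\|\phi\|\big)^{1/2}\|\phi\| .
$$

By non-degeneracy, $\chi V\ge c\mu$ outside boundedly many intervals of length $O(\ell)$. By interpolation, these intervals contribute at most $\frac12\|\phi\|^2+C\ell^{2r}\|\Lambda^r\phi\|^2$ to $\|\phi\|^2$. It follows that

$$\int(\chi V+\mu)|\phi|^2\le C\|F\|^2/\mu .$$

In particular $\|\phi\|\le Ck_*^2\|F\|$. Wei (2021, Theorem 1.3) proves that an m-accretive operator satisfies $\|e^{-tH}\|\le e^{\pi/2-t\Psi}$, where $\Psi$ is the infimum of $\|(H-i\lambda)\phi\|$ over real $\lambda$ and unit $\phi$. Here $\Psi\ge c\sigma k_*^{-2}\ge c\nu^{-1/3}$, which proves (3.10).

Non-degeneracy also gives $\int(\chi V+\mu)^{-1}\le C\gamma^{-1}\ln(2\gamma/\ell)$. By the Cauchy–Schwarz inequality,

$$
\sup_n|\phi_n|\le\frac{C\sqrt{\ln(2\gamma/\ell)}}{\gamma\sqrt\ell}\,\|F\|.\tag{3.13}
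$$

*Step 2: an approximate solution.* Take $F=e^{imz}$ and $j=n-m$, and suppose first that $\gamma_0\ge1/k_*$. Let $z_\alpha$ be the real zeros of $V$. Their slopes $s_\alpha=V'(z_\alpha)$ satisfy $|s_\alpha|\ge c\gamma$. Moving the contour off the real axis shows that the inviscid causal solution $e^{imz}/(iV+0)$ has coefficients

$$
g(j)=\sum_\alpha\frac{e^{-ijz_\alpha}}{|s_\alpha|}\mathbf 1_{js_\alpha<0}+g^{e}(j),\qquad|g^e(j)|\le C\gamma^{-1}e^{-c\gamma|j|}.
$$

We damp each propagating term by setting

$$
\phi^{\rm app}_n=g(j)+\sum_\alpha\frac{e^{-ijz_\alpha}}{|s_\alpha|}\,y_\alpha(j),\qquad y_\alpha(j)=\mathbf 1_{js_\alpha<0}\Big[\exp\Big(-\frac{\hat\nu|j|^{2r+1}}{(2r+1)|s_\alpha|}\Big)-1\Big].
$$

The function $y_\alpha$ is $C^2$ on the real line. Multiplication by $iV$ is a finite convolution in $j$. By Taylor's formula it sends $e^{-ijz_\alpha}y_\alpha(j)$ to

$$e^{-ijz_\alpha}\Big[-s_\alpha y_\alpha'(j)+O\Big(\sup_{|l|\le k_f}|y_\alpha''(j+l)|\Big)\Big].$$

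The first term equals $-\hat\nu j^{2r}e^{-ijz_\alpha}(y_\alpha+\mathbf 1_{js_\alpha<0})$, and it cancels the leading viscous term.

Three residuals remain: the Taylor remainder, the difference between $(k_h^2+n^2)^r$ and $j^{2r}$, and the viscous term acting on $g^e$. With $\ell_\alpha=(\hat\nu/|s_\alpha|)^{1/(2r+1)}\le C\ell$, their norms are at most

$$C\ell_\alpha^{3/2}/|s_\alpha|,\qquad C\ell_\alpha^{3/2},\qquad C\hat\nu\gamma^{-2r-3/2},$$

respectively. Each is $O(\ell^{3/2}/\gamma)$. Since $k_*\ell=(k_*\gamma)^{-1/(2r+1)}$, (3.13) gives

$$
|\phi_n-\phi_n^{\rm app}|\le C\ell\gamma^{-2}\sqrt{\ln(2\gamma/\ell)}\le C/(k_*\gamma^2).\tag{3.14}
$$

The square of the right side has a bounded integral over the frequencies under consideration.

If $\gamma_0<1/k_*$, use the $\phi^{\rm app}$ belonging to the nearest frequency with $\gamma_0=1/k_*$. Its norm is $O(k_*^{3/2})$ and the frequency shift is at most $k_*^{-2}$, so the residual is still $O(\ell^{3/2}/\gamma)$. Hence $|\phi_n|\le Ck_*$. These frequencies have measure $O(k_*^{-2})$, and they contribute $O(1)$ to $\int|\phi_n|^2\mathrm d\Omega$.

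*Step 3: the frequency integral.* By Plancherel's theorem, the left side of (3.11) equals $(2\pi\sigma)^{-1}\int|\phi_n|^2\mathrm d\Omega$. Frequencies away from the critical values contribute $O(1)$ to this integral.

Near a critical value $\Omega_c$, at which $|V''|=\kappa$, put $s=(2\kappa|\Omega-\Omega_c|)^{1/2}$. Then $|\mathrm d\Omega|=s\,\mathrm ds/\kappa$. Let $j\ne0$.

- On one side of $\Omega_c$ there are two nearby real zeros, with slopes $\pm s(1+O(s))$. Exactly one has $js_\alpha<0$. So $|\phi^{\rm app}_n|=s^{-1}e^{-\vartheta}+O(1)$ with $\vartheta\asymp\hat\nu|j|^{2r+1}/s$.
- On the other side there is one nearby zero in each half-plane, at distance $\asymp s$ from the real axis. Its residue gives the same expression with $\vartheta\asymp s|j|$.

All other zeros contribute $O(1)$, because the critical values are distinct. Integrating over $1/k_*\lesssim s\lesssim1$, the two sides give

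$$
\frac1\kappa\Big[\ln_+\min\Big(k_*,\frac1{\hat\nu|j|^{2r+1}}\Big)+\ln_+\frac{k_*}{|j|}\Big]+O(1)=\frac{\mathcal L_+}\kappa+O(1),
$$

where we used $|j|\asymp|n|$. The triangle inequality in $L^2(\mathrm d\Omega)$ and (3.14) now give (3.11). The last assertion follows from $|\phi_n|\le C/\gamma$. ∎

#### 3.1.5. Proof of Theorem 1

Fix $\boldsymbol k_h\ne0$. Let $\phi(z,t)$ be the scalar amplitude of $\boldsymbol v$ at $\boldsymbol k_h$, and let $U(t)=\boldsymbol k_h\cdot\bar{\boldsymbol u}(t)$. Then

$$
\mathrm d\phi+(iU(t)+\nu\Lambda^{2r})\phi\,\mathrm dt=\mathcal N\,\mathrm dt+\mathrm dW_{\boldsymbol k_h}.
$$

At each $z$, the nonlinear term $\mathcal N$ is at most $k_h$ times the horizontal mean of $|\boldsymbol v|^2$. Interpolation in $z$ gives

$$
\|\mathcal N\|\le C\|\boldsymbol v\|^{2-1/(2r)}\|\Lambda^r\boldsymbol v\|^{1/(2r)}.\tag{3.15}
$$

The profile $U(0)/(\sigma k_h)$ has the law of $b$. By (H), the curve $z\mapsto(\cos mz,\sin mz)_{m\in\mathcal M}$ is embedded. Almost every linear height function on an embedded closed curve has non-degenerate critical points and distinct critical values. We may thus choose $\mathcal K$ so that $U(0)/\sigma\in\mathcal K$ with probability close to 1.

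Let $G'$ be the intersection of this event with $G$ and the event of Proposition 2. By the choice of $\mathcal K$ and $\delta$, $\limsup\mathbb P(G'^c)$ can be made arbitrarily small. Constants may now also depend on $\delta$.

*Comparison with the frozen problem.* Let $H=iU(0)+\nu\Lambda^{2r}$ and

$$\phi^0(t)=\int_{-\infty}^te^{-(t-s)H}\,\mathrm dW_{\boldsymbol k_h}(s).$$

Given $\bar{\boldsymbol u}$, this is a stationary Gaussian process. By (3.10) its root-mean-square norm is $O(\nu^{1/6})$ when $U(0)/\sigma\in\mathcal K$. The difference $\psi=\phi-\phi^0$ obeys

$$
\partial_t\psi+H\psi=\mathcal N-i\big(U(t)-U(0)\big)(\phi^0+\psi).
$$

Solve this from $t=-\nu^{1/3-\beta}$. On $G'$, (3.6) gives $|U(t)-U(0)|\le C\nu^{-1/6-\beta}\ll\nu^{-1/3}$. By Gronwall's inequality, the term proportional to $\psi$ only changes the constants in (3.10). The initial value is then damped by a factor $\exp(-c\nu^{-\beta})$.

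By (3.3) and (3.15), the root-mean-square value of $\|\mathcal N\|\mathbf 1_{G'}$ is $O(\nu^{-2\beta-1/32})$. Therefore

$$
\big(\mathbb E\,\|\psi(0)\|^2\mathbf 1_{G'}\big)^{1/2}\le C\nu^{1/3}\big(\nu^{-2\beta-1/32}+\nu^{-\beta}\big)\le C\nu^{0.28}=o(\sigma^{-1/2}).\tag{3.16}
$$

*Part (c).* If $\boldsymbol k_h$ is not forced then $\phi^0=0$, and (3.16) is the assertion.

*Part (b).* Given $\bar{\boldsymbol u}$, the coefficient $\phi_n^0(0)$ is a circular complex Gaussian. So $\frac12|\phi^0_n|^2=XE^0_n$, where $X$ is a unit exponential variable independent of $\bar{\boldsymbol u}$ and

$$
E_n^0=\sum_m\varepsilon(\boldsymbol k_h,m)\int_0^\infty|(e^{-tH}e^{imz})_n|^2\mathrm dt.
$$

Take $n=k_z$ in the stated range, so that $\mathcal L\to\infty$. By (3.11),

$$
\frac{E_n^0}{\mathcal E(\boldsymbol k)}-\frac{\sigma k_h}{\sqrt{2\pi}}\sum_{U'=0}\frac1{|U''|}\to0\quad\text{in probability},
$$

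and the second term has the law of $Y$. By (3.16), $|\psi_n|^2/\mathcal E\to0$ in probability. Finally, $b'(z)$ is a standard normal variable. The Kac–Rice formula gives $\mathbb E\sum_{b'=0}|b''|^{-1}=2\pi/\sqrt{2\pi}$, so $\mathbb EY=1$.

*Part (a).* The balances of $\|\phi^0\|^2$ and of $\|\Lambda^{r+1/2}\phi^0\|^2$ give

$$
\sum_n2\nu k^{2r}E_n^0=\varepsilon_h,\qquad\sum_nk^{2r+1}\,2\nu k^{2r}E_n^0\le C\sigma/\nu=Ck_d^{2r+1}.
$$

The second holds when $U(0)/\sigma\in\mathcal K$. It follows from the first, because $[\Lambda^{2r+1},U]$ has order $2r$.

Fix a small $\xi$. The modes $|n|>k_d/\xi$ then dissipate $O(\xi^{2r+1})$. By Lemma 4, the modes $|n|<\xi k_d$ dissipate $O(\xi^{2r+1}\ln(1/\xi))+o(1)$. The Gaussian bound $\mathbb E(\nu\|\Lambda^r\phi^0\|^2)^2\le3\varepsilon_h^2$ shows that restricting to $G'$ loses at most $\varepsilon_h(3\mathbb P(G'^c))^{1/2}$.

In the remaining band $\nu k^{2r}\le C\xi^{-2r}\sigma/k_d$. By (3.16), we may replace $\phi^0$ by $\phi$ there with error $o(1)$. Hence

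$$
\liminf_{\nu\to0}\sum_{\xi k_d\le|k_z|\le k_d/\xi}2\nu k^{2r}E(\boldsymbol k)\ \ge\ \varepsilon_h\Big[1-\limsup_{\nu\to0}\big(3\mathbb P(G'^c)\big)^{1/2}\Big]-C\xi^{2r}.
$$

Let $\xi\to0$, and then let $\limsup\mathbb P(G'^c)\to0$. Sum over the finitely many forced $\boldsymbol k_h$, with weights $1$ and $k_h^2$. These bands account for dissipation rates $\varepsilon$ and $\eta$. By (3.3) these are the total rates, so all other modes together contribute $o(1)$. The flux statement follows from (2.1). ∎

### 3.2. Strong rotation, moderate stratification

Kurien (2010) expected the second law in (1.3) to emerge at Rossby numbers below those simulated. The slow equations for this limit are due to Wingate et al. (2011). They have the following simple consequence.

**Proposition 5.** *Fix $N$ and $\nu$, and let $f\to\infty$. In any sequence of steady states, $P(\boldsymbol k)=\frac12\mathbb E|\tilde\theta(\boldsymbol k)|^2\to0$ whenever $|k_z|>k_f$.*

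*Proof.* Repeat the averaging of Lemma 1. The slow variables are now $\theta$ and the vertically averaged velocity $\boldsymbol u^0$. All other velocity modes have frequencies $\pm fk_z/k\ne0$. They enter (1.2) linearly, so they drop out.

Advection by $\boldsymbol u^0$ preserves $k_z$. In the limit, the part $\theta^>$ with $|k_z|>k_f$ therefore solves

$$\partial_t\theta^>+\boldsymbol u^0\cdot\nabla\theta^>+\nu\Lambda^{2r}\theta^>=0.$$

Its norm decays exponentially, so stationarity forces $\theta^>=0$. ∎

Thus the amplitude of any $k_z^{-5}$ range must vanish with the Rossby number.

## 4. Discussion and conclusions

Theorem 1 decides, for the limiting steady state, the three claims made by Kurien (2010) for $\Gamma\ll1$.

- **Joint flux.** It exists and carries the entire input of both invariants. For the vortical flow the ratio $\varepsilon_Q/\varepsilon_d$ equals $N^2\eta/\varepsilon$, so it is set by the forcing.
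- **Independence of $k_z$.** It holds up to the logarithm in (2.2). The height of the plateau is, apart from that logarithm, the input rate divided by the speed $\sigma k_h$ at which the mean shear moves energy along the $k_z$ axis. The logarithm comes from the levels where the shear along $\boldsymbol k_h$ vanishes.
- **The $k_h^{-5}$ law.** It fails in the form (1.3), whose amplitude is independent of viscosity. Any horizontal tail has vanishing amplitude relative to the forced modes. We have not determined the shape of that tail.

The scope of these results is limited in four ways.

First, $N\to\infty$ is taken before $\nu\to0$, which corresponds to the viscosity-affected regime of Brethouwer et al. (2007). Moreover, the mean flow needs a time of order $1/\nu$ to become steady. The runs of Kurien (2010) end while the total energy is still growing and the $k_h=0$ modes are weak. The theorem therefore neither contradicts nor explains the slope $-5$ measured in that window.

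Second, part (a) concerns ordinary means, but part (b) is a limit in distribution. It gives $\liminf E/\mathcal E\ge1$. It also shows that the mean of $\frac12|\tilde{\boldsymbol v}|^2/\mathcal E$, truncated at a level that is raised after $\nu\to0$, tends to 1. We have not excluded that episodes of vanishing probability add to the untruncated mean.

Third, we treat the modes that carry potential vorticity. The wave spectrum and the regime $f=N$ are not covered.

Fourth, the condition $r\ge8$ is used in Lemma 3, in (3.9) and in (3.16). It includes the dissipation operator with which the exponents and fluxes were measured. For Navier–Stokes viscosity the shear acts on the same time scale as the vortical nonlinearity, and that problem remains open.
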